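\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\Kohnert}{\mathcal{K}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Schur positivity of Kohnert quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf and Searles proved that the stable limit of every Kohnert polynomial is nonnegative on Gessel's fundamental basis. We study when this can be strengthened. For all diagrams at once it cannot: no other fundamental-positive basis has the same property. For a given diagram, we prove that the stable limits of all its top portions are Schur positive if and only if they are symmetric, if and only if the diagram is stably equivalent to a southwest diagram, and we give an explicit test for this. Symmetry of the single stable limit already suffices whenever the reading word avoids one six-letter configuration, and so in particular for all column-convex and all northeast diagrams.
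\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Schubert polynomials and Demazure characters both have Schur positive stable limits, and both are generated by Kohnert's rule \cite{Koh91} for moving the cells of a diagram down. Assaf and Searles \cite{AS22} applied this rule to an arbitrary diagram $D$, obtaining the \emph{Kohnert polynomial} $\kohnert_D$ and its stable limit, the \emph{Kohnert quasisymmetric function} $\Kohnert_D$. They proved that $\Kohnert_D$ is always nonnegative on the fundamental basis of Gessel \cite[Theorem~4.17]{AS22}, and remarked that they knew of no stronger statement of this kind. We ask whether there is one, and for which diagrams fundamental positivity improves to Schur positivity.

A sufficient condition for the latter is known. Settling a conjecture from \cite{AS22}, Assaf \cite{Ass22} constructed a Demazure crystal on the Kohnert diagrams of any \emph{southwest} diagram. Armon, Assaf, Bowling and Ehrhard \cite{AABE23} then identified the corresponding polynomials with characters of the flagged Schur modules studied by Reiner and Shimozono \cite{RS98}. For these diagrams $\Kohnert_D$ is Schur positive. The southwest condition is not necessary, however, and we know of no earlier converse for the stable limit.

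Our first result shows that the theorem of Assaf and Searles is optimal for the family of all diagrams. If every Kohnert quasisymmetric function is nonnegative on a basis whose elements are fundamental positive, then that basis is the fundamental basis up to scaling (Theorem~\ref{thm:optimal}).

Our main results concern individual diagrams. Call two diagrams \emph{stably equivalent} if each is a Kohnert diagram of an upward shift of the other, and let $D_{\geq r}$ be the part of $D$ weakly above row $r$. We prove that, for any diagram $D$, the functions $\Kohnert_{D_{\geq r}}$ are all symmetric if and only if they are all Schur positive, if and only if $D$ is stably equivalent to a southwest diagram (Theorem~\ref{thm:main}). These are also exactly the diagrams whose stable Kohnert diagrams have reading words closed under the Knuth relations, and they can be recognized in polynomial time.

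One would like to test only $\Kohnert_D$ itself. We prove that this is enough whenever the reading word of $D$ has no subsequence $b\,z\,a\,z\,b\,c$ with $a<b<c<z$ whose two $b$'s are consecutive occurrences of $b$ (Theorem~\ref{thm:single}). This completely classifies the symmetric, and the Schur positive, Kohnert quasisymmetric functions of column-convex diagrams and of the northeast diagrams of \cite{BCH26}. We expect that the hypothesis is superfluous, but we have not been able to remove it.

These statements parallel Stanley's conjecture \cite{Sta72} that only skew shapes have symmetric $(P,\omega)$-partition generating functions, and Malvenuto's theorem \cite{Mal93} proving this for posets whose linear extensions are closed under the Knuth relations. When no column of $D$ has two cells, $\Kohnert_D$ is the generating function of a naturally labeled poset of dimension at most two \cite{BW91}, and Theorem~\ref{thm:single} reduces to a known case of Stanley's conjecture. In general, the words we must count are not the linear extensions of any poset.

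The proof compares two coefficients. We slide a longest decreasing factor to the front of a word, and show that this gives an injection which fails to be surjective unless the diagram has the required form. To see that the injection lands in the right set, we use the spaces of nilpotent matrices from Steinberg's interpretation of the Robinson--Schensted correspondence \cite{Ste88}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kohnert words}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{sec:words}, we recall Kohnert quasisymmetric functions and describe them by two rewriting rules on words. In Section~\ref{sec:monotone}, we collect operations and statistics that respect these rules.

\subsection{Kohnert quasisymmetric functions}
\label{sec:words}

A \emph{diagram} is a finite set of cells in the first quadrant, with rows numbered upward. A \emph{Kohnert move} lowers the rightmost cell of a row to the highest vacant position beneath it. Let $\KD(D)$ be the set of diagrams reachable from $D$, and let $0^m\times D$ be $D$ shifted up by $m$ rows. Following \cite{AS22}, set
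\[ \kohnert_D=\sum_{T\in\KD(D)}\ \prod_{r} x_r^{\#\{\text{cells in row $r$ of $T$}\}},\qquad \Kohnert_D=\lim_{m\to\infty}\kohnert_{0^m\times D}. \]

The \emph{reading word} $w(D)$ lists the columns of the cells of $D$, reading rows from top to bottom and each row from left to right. Throughout, \emph{increasing} means strictly increasing and \emph{decreasing} means weakly decreasing. For a word $v=v_1\cdots v_n$, let $\Des(v)=\{i\mid v_i\geq v_{i+1}\}$. For $S\subseteq\{1,\ldots,n-1\}$, let $F_S$ be the sum of the monomials $x_{r_1}\cdots x_{r_n}$ with $r_1\geq\cdots\geq r_n$ and with $r_i>r_{i+1}$ for $i\in S$. These are the fundamental quasisymmetric functions of Gessel \cite{Ges84}, indexed so that $F_{\Des(v)}$ is the generating function of the diagrams with reading word $v$.

\begin{definition}
A \emph{move} on a word is one of the following replacements of a factor:
\begin{align*}
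\text{a \emph{swap}}\quad & ba\to ab, && \text{where } a<b;\\
\text{a \emph{jump}}\quad & aaR\to aRa, && \text{where the word $aR$ is increasing.}
\end{align*}
Write $v\preceq w$ if a sequence of moves takes $w$ to $v$, and set
\[ \W(w)=\{v\mid v\preceq w\},\qquad \Kohnert_w=\sum_{v\preceq w}F_{\Des(v)}. \]
\end{definition}

For example, $\W(1132)=\{1132,1312,1123,1213,1231\}$, and $\Kohnert_{1132}=s_{(3,1)}+s_{(2,2)}$.

Swaps followed by a jump show that
\begin{equation}\label{e:pass}
Rc\preceq cR\qquad\text{whenever $R$ is increasing and contains $c$.}
\end{equation}

\begin{proposition}\label{prop:words}
If $w(T)\preceq w(D)$, then $T\in\KD(0^m\times D)$ for all large $m$. Otherwise, $T\notin\KD(0^m\times D)$ for every $m$. In particular, $\Kohnert_D=\Kohnert_{w(D)}$.
\end{proposition}

\begin{proof}
In a Kohnert move, a cell in column $c$ passes some rows containing $c$ and then joins a row not containing $c$. On reading words, this is a sequence of instances of \eqref{e:pass} followed by swaps. This proves the second statement.

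For the first, allow rows to be indexed by all integers. This is harmless, since a sequence of Kohnert moves that ends in the first quadrant never leaves it. If $U$ and $U'$ have the same reading word and $U'$ lies entirely below $U$, then we reach $U'$ from $U$ by lowering the cells one at a time, in reverse reading order. So we may respace a diagram at will, at the cost of moving it down. To realize a swap, put $b$ alone in row $r+1$ and $a$ alone in row $r$, leave row $r-1$ empty, and move $b$ twice. To realize a jump, put $a$ alone in row $r+1$ and $aR$ in row $r$, leave row $r-1$ empty, and move the upper $a$. Thus from $D$ we reach some diagram with word $w(T)$, and hence every sufficiently low translate of $T$.
\end{proof}

This recovers the fundamental positivity of \cite[Theorem~4.17]{AS22}. It also shows that $C$ and $D$ are stably equivalent if and only if $\W(w(C))=\W(w(D))$. Figure~\ref{fig:equiv} shows an example.

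\begin{figure}[ht]
\[
\begin{array}{|ccc}
\times&&\\ \times&&\times\\ &\times&\\ \hline
\end{array}
\hspace{6em}
\begin{array}{|ccc}
&&\\ \times&&\times\\ \times&\times&\\ \hline
\end{array}
\]
\caption{\label{fig:equiv}Two stably equivalent diagrams, with reading words $1132$ and $1312$.}
\end{figure}

\subsection{Truncations and leaders}
\label{sec:monotone}

A \emph{cell} of a word is an occurrence of a letter, and we compare cells by their letters. We identify the $k$th occurrence of $c$ in $w$ with the $k$th occurrence of $c$ in any rearrangement of $w$. For a set $J$ of cells, $w_J$ denotes the corresponding subword, and $w_{\leq t}$, $w_{>t}$, and so on denote the subwords of letters in the indicated range.

A set of cells is a \emph{truncation} if it consists of the first few occurrences (possibly none or all) of each letter. It is an \emph{ideal} of $w$ if, along with any cell, it contains every earlier and strictly smaller cell. Let $d(w)$ be the length of a longest decreasing subsequence of $w$.

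\begin{lemma}\label{lem:monotone}
Let $v\preceq w$.
\begin{enumerate}[label=(\roman*)]
\item If $J$ is a truncation, then $v_J\preceq w_J$.
\item We have $d(v)\leq d(w)$.
\item If $J$ is an ideal of $w$, then $w_J\,w_{J^c}\preceq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a swap restricts to a swap or to the identity. A jump restricts to a jump if both $a$'s are kept, and to the identity otherwise, since the second $a$ is never kept without the first. For (ii), a swap creates no new decreasing subsequence. After a jump, a decreasing subsequence that uses a letter of $R$ and the following $a$ may use the original $aa$ instead. For (iii), a cell of $J$ is weakly smaller than every earlier cell outside $J$, so it can be moved past these by swaps.
\end{proof}

\begin{definition}
A cell of $w$ is a \emph{leader} if no earlier cell is strictly smaller. Let $u(w)$ be the subword of leaders, let $\ell(w)$ be its length, and let $w'$ be the word obtained by deleting the leaders.
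\end{definition}

For example, $w=2414123$ has $u(w)=211$ and $w'=4423$. The word $u(w)$ is decreasing, and the leaders form a truncation and an ideal. We regard the cells of $w'$ as cells of $w$.

\begin{lemma}\label{lem:leaders}
No word in $\W(w)$ has a decreasing prefix longer than $\ell(w)$. The words in $\W(w)$ with a decreasing prefix of length $\ell(w)$ are exactly the words $u(w)\,v$ with $v\preceq w'$.
\end{lemma}

\begin{proof}
These words lie in $\W(w)$ by Lemma~\ref{lem:monotone}(iii). A swap creates no leader and a jump does not change the set of leaders, so the leaders of any word in $\W(w)$ are among those of $w$. A decreasing prefix consists of leaders, so it has length at most $\ell(w)$, and in case of equality the leaders were the same at every step. A swap that preserves the leaders changes the subword of nonleaders by a swap or not at all. In a jump, the two $a$'s are both leaders or both nonleaders, and $R$ contains no leader. So a jump changes this subword by a jump or not at all.
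\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental expansions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first ask whether a single basis can improve on the fundamental basis for all diagrams. In Section~\ref{sec:triangular}, we give two families of Kohnert quasisymmetric functions that are triangular in opposite directions. In Section~\ref{sec:optimal}, we combine them to show that the answer is no.

\subsection{Two triangular families}
\label{sec:triangular}

Fix $n$. A set $S=\{s_1<\cdots<s_k\}\subseteq\{1,\ldots,n-1\}$ determines two words of length $n$ with descent set $S$. Let $p_S$ be obtained from $12\cdots n$ by reversing each maximal block of positions joined by $S$. Let $q_S$ be the concatenation of increasing words of lengths $s_1,s_2-s_1,\ldots,n-s_k$, each made of consecutive letters ending with $n$. For example, if $n=5$ and $S=\{2,3\}$, then $p_S=14325$ and $q_S=45545$. The words $q_S$ read right-justified diagrams, so the $\Kohnert_{q_S}$ are the extended Schur functions of \cite{AS22}.

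\begin{lemma}\label{lem:triangular}
If $F_T$ occurs in $\Kohnert_{p_S}$, then $T\subseteq S$. If $F_T$ occurs in $\Kohnert_{q_S}$, then either $|T|>k$, or $T=\{t_1<\cdots<t_k\}$ with $t_j\geq s_j$ for all $j$.
\end{lemma}

\begin{proof}
Moves on $p_S$ only permute letters within blocks, which gives the first claim. A word $v\preceq q_S$ has $k+1$ copies of $n$, and the first $k$ of them lie at descents. So either $|\Des(v)|>k$, or $\Des(v)$ consists of their positions $t_1<\cdots<t_k$. For $c<n$, let $J$ consist of all the $c$'s and the first $j$ copies of $n$. Each increasing factor of $q_S$ contains $c$ at most once, so $d((q_S)_J)$ is $j$ plus the number of $c$'s after the $j$th $n$. By Lemma~\ref{lem:monotone}, $v$ has at most as many $c$'s after its $j$th $n$ as $q_S$ does. Summing over $c$ gives $t_j\geq s_j$.
\end{proof}

\subsection{The fundamental basis is optimal}
\label{sec:optimal}

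Positivity on a basis strengthens fundamental positivity when the basis elements are themselves fundamental positive.

\begin{theorem}\label{thm:optimal}
Let $\mathcal{B}$ be a basis for the real quasisymmetric functions of degree $n$ whose elements are nonnegative on the fundamental basis. If $\Kohnert_D$ is nonnegative on $\mathcal{B}$ for every diagram $D$ with $n$ cells, then $\mathcal{B}$ consists of positive multiples of the fundamental quasisymmetric functions.
\end{theorem}

\begin{proof}
Fix $A\subseteq\{1,\ldots,n-1\}$, and let $H$ be the hyperplane spanned by the $F_S$ with $S\neq A$. By Lemma~\ref{lem:triangular}, the functions $\Kohnert_{p_S}$ with $S\not\supseteq A$ span the same space as the $F_S$ with $S\not\supseteq A$. The functions $\Kohnert_{q_S}$ with $S\supsetneq A$ lie in $H$, and modulo this space they are triangular with respect to the $F_S$ with $S\supsetneq A$. Hence $H$ is spanned by Kohnert quasisymmetric functions.

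By the two nonnegativity hypotheses, a Kohnert quasisymmetric function in $H$ involves only elements of $\mathcal{B}\cap H$. So $\mathcal{B}\cap H$ spans $H$, and exactly one element of $\mathcal{B}$ involves $F_A$. As this holds for every $A$, the transition matrix is a monomial matrix.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Southwest words}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the diagrams with Schur positive limits. In Section~\ref{sec:sw-diagrams}, we review southwest diagrams. In Section~\ref{sec:sw-words}, we define southwest words and show that they come from southwest diagrams up to stable equivalence. In Section~\ref{sec:nilpotent}, we describe their sets $\W(w)$ by open conditions on nilpotent operators.

\subsection{Southwest diagrams}
\label{sec:sw-diagrams}

A diagram is \emph{southwest} if, whenever $c<c'$ and a row containing $c$ lies above a row containing $c'$, the lower row also contains $c$. These are called demazure diagrams in \cite{AS22}. In Figure~\ref{fig:equiv}, only the diagram on the right is southwest.

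The \emph{raising operator} $e_r$ of \cite{Ass22} acts on a diagram as follows. Pair the cells of rows $r$ and $r+1$ that share a column. Then repeatedly pair an unpaired cell of row $r+1$ with an unpaired cell of row $r$ to its left, provided all cells between them are paired. If row $r+1$ still has an unpaired cell, then $e_r$ lowers the rightmost one to row $r$.

\begin{theorem}[\cite{Ass22,AABE23}]\label{thm:known}
Let $D$ be southwest. If $T\in\KD(D)$ and $e_r(T)$ is defined, then $e_r(T)\in\KD(D)$. If row $r$ of $D$ is empty, then $\kohnert_D$ is symmetric in $x_r$ and $x_{r+1}$.
\end{theorem}

The first statement is from \cite{Ass22}. The second is a case of Magyar's recurrence, which is proved for Kohnert polynomials in \cite{AABE23}.

We use the \emph{Knuth relations} in the form
\[ acb\sim cab\quad(a<b\leq c),\qquad bac\sim bca\quad(a\leq b<c). \]
These become the usual relations on permutations when equal letters are standardized in decreasing order. We need three classical facts \cite{Ful97,Ges84}. First, the sum of $F_{\Des(v)}$ over a Knuth class is a Schur function. Second, $d(v_{\leq t})$ is constant on Knuth classes for each $t$. Third, every word $v$ is Knuth equivalent to a word ending in an increasing word whose $j$th letter is the least last letter of an increasing subsequence of $v$ of length $j$. Note also that a jump is a sequence of Knuth relations.

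\begin{corollary}\label{cor:knuth}
If $D$ is southwest, then $\W(w(D))$ is a union of Knuth classes.
\end{corollary}

\begin{proof}
The replacements $cab\to acb$ and $bca\to bac$ are swaps. If $x\,acb\,y\in\W(w(D))$, realize it by a diagram in which row $r+1$ is $ac$ and row $r$ is $b$. Applying $e_r$ gives the word $x\,cab\,y$, which lies in $\W(w(D))$ by Proposition~\ref{prop:words} and Theorem~\ref{thm:known}. Hence the Knuth relation in positions $i,i+1,i+2$ injects the words of $\W(w(D))$ with a descent at $i+1$ but not at $i$ into those with a descent at $i$ but not at $i+1$. By Theorem~\ref{thm:known}, $\Kohnert_D$ is symmetric, so the number of words with a descent at $i$ does not depend on $i$. The injection is therefore a bijection, which gives closure under $bac\to bca$ as well.
\end{proof}

\subsection{Southwest words}
\label{sec:sw-words}

The following recursive condition can be checked in polynomial time.

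\begin{definition}\label{def:sw}
Let $b$ be a letter of $u(w)$. A cell of $w$ is a \emph{skip over $b$} if it is larger than $b$, it is preceded by a letter smaller than $b$, and it is not preceded by a nonleader $b$. The empty word is \emph{southwest}. A nonempty word $w$ is \emph{southwest} if $d(w)=\ell(w)$, no cell of $w$ is a skip, and $w'$ is southwest.
\end{definition}

For example, $1132$ and $2123$ are southwest. The word $132$ fails the first condition, and in $2413$ the letter $3$ is a skip over $2$. A skip is never a leader.

\begin{lemma}\label{lem:rows}
A southwest word $w$ can be partitioned into increasing subsequences $R_1,\ldots,R_{\ell(w)}$, called \emph{rows}, with $R_i$ beginning at the $i$th leader, so that the following hold for $i<j$.
\begin{enumerate}[label=(\roman*)]
\item If $R_i$ contains $c$ and $R_j$ contains a larger letter, then $R_j$ contains $c$.
\item If a cell $\xi$ of $R_j$ precedes a cell $\eta$ of $R_i$, then the part of $R_j$ ending at $\xi$ is a proper prefix of the part of $R_i$ ending at $\eta$.
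\end{enumerate}
Consequently, we also have the following.
\begin{enumerate}[label=(\roman*),start=3]
\item If the letter $c$ precedes a larger cell, then the row of that cell contains $c$.
\item A decreasing subsequence with letters at least $b$ that starts weakly after the first $b$ has length at most the number of $b$'s in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) and (ii) imply (iii). This implies (iv), since the cells of a decreasing subsequence lie in distinct rows.

We construct the rows from those of $w'$ by induction. Let $b_1>b_2>\cdots$ be the distinct letters of $u(w)$, and cut $w$ into blocks $B_1,B_2,\ldots$, with $B_h$ starting at the first $b_h$. The leaders in $B_h$ are its copies of $b_h$, and its other letters are larger. The first nonleader after $B_h$, if there is one, is at most $b_h$, for otherwise it would be a skip over $b_h$. It is therefore strictly smaller than all earlier nonleaders, so it begins a row of $w'$, and by (ii) no earlier row of $w'$ continues past it. Thus each row of $w'$ lies within one block, and the leaders of $w'$ that lie after $B_h$ are at most $b_h$.

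Fix a prefix of $B_h$. The leaders of $w$ before $B_h$, the leaders of $w'$ in this prefix, and the leaders of $w$ after this prefix form a decreasing subsequence. Since $d(w)=\ell(w)$, the prefix contains at least as many $b_h$'s as leaders of $w'$. So we may prepend the $k$th $b_h$ of $B_h$ to the $k$th row of $w'$ in $B_h$. Any remaining leaders form rows of length one.

In (ii), the two rows lie in the same block and $\eta$ is not a leader, so the claim follows from (ii) for $w'$. In (i), if $c$ is not the first letter of $R_i$, then we apply (i) for $w'$. Otherwise $c$ is a letter of $u(w)$, and we may assume that $R_j$ begins with a smaller letter. The cell of $R_j$ larger than $c$ is not a skip, so a nonleader $c$ precedes it, and we apply (iii) for $w'$.
\end{proof}

\begin{proposition}\label{prop:sw}
If $w$ is a southwest word, then $\W(w)=\W(w(D))$ for a southwest diagram $D$.
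\end{proposition}

\begin{proof}
Let $D$ have rows $R_1,\ldots,R_\ell$ from top to bottom. It is southwest by Lemma~\ref{lem:rows}(i). By (ii), any two cells that occur in opposite orders in $w$ and $w(D)$ have the larger one first in $w(D)$. So $w\preceq w(D)$ by swaps.

We show that $R_1\cdots R_\ell\preceq w$ for any partition of a word $w$ into increasing subsequences satisfying (ii), by induction on length. Let $\eta$ be the last cell of $w$, and write its row as $R_i=A\eta$. By (ii), each $R_j$ with $j>i$ is a prefix of $A$, so $R_jA\preceq AR_j$ by swaps. Put $P=R_1\cdots R_{i-1}$ and $Q=R_{i+1}\cdots R_\ell$. Using the inductive hypothesis, then these swaps, and then \eqref{e:pass}, we obtain
\[ w\ \succeq\ P\,A\,Q\,\eta\ \succeq\ P\,Q\,A\eta\ \succeq\ P\,A\eta\,Q. \qedhere \]
\end{proof}

\subsection{Nilpotent operators}
\label{sec:nilpotent}

Fix the multiplicity of each letter. Let $V$ be the complex vector space with the cells as a basis, and let $V_t$ be the span of the cells with letter at most $t$. Let $\nil$ be the space of operators $N$ with $NV_t\subseteq V_{t-1}$ for all $t$. For a word $v$, let $\nil_v\subseteq\nil$ consist of the operators that send each cell to a combination of cells that are strictly smaller and occur earlier in $v$.

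\begin{definition}
A subset $\cO\subseteq\nil$ is \emph{admissible} if it is Zariski open and is stable under conjugation by the group preserving the flag $V_\bullet$. For such a subset, let $\W(\cO)=\{v\mid \nil_v\cap\cO\neq\varnothing\}$.
\end{definition}

By stability, it makes sense to ask whether an operator on any flagged space with the same dimensions lies in $\cO$. The next lemma is a standard feature of the spaces $\nil_v$ (compare \cite{Ste88}), and we include the short proof.

\begin{lemma}\label{lem:open}
If $\cO$ is admissible, then $\W(\cO)$ is closed under moves and under the Knuth relations.
\end{lemma}

\begin{proof}
A swap enlarges $\nil_v$, so it remains to treat $acb\to cab$ and $bac\to bca$. Let $\alpha,\beta,\gamma$ be the cells labeled $a,b,c$. Since $\nil_v$ is irreducible, we may choose $N\in\nil_v\cap\cO$ with any given permitted entry nonzero.

For $acb$, assume that $\alpha$ occurs in $N\beta$. Replace the basis vector $\gamma$ by $\gamma+\lambda\beta$, with $\lambda$ chosen so that $\alpha$ does not occur in its image. For $bac$, assume that $\beta$ occurs in $N\gamma$. Replace the basis vector $\beta$ by $\beta+\lambda\alpha$, with $\lambda$ chosen so that $\alpha$ does not occur in the expansion of $N\gamma$ in the new basis. These changes preserve the flag, since $b\leq c$ and $a\leq b$ respectively. In both cases, the new matrix of $N$ lies in the space attached to the new word.
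\end{proof}

The proof of the following proposition is a geometric form of the peeling procedure of Reiner and Shimozono \cite{RS98}.

\begin{proposition}\label{prop:peel}
If $g$ is the reading word of a southwest diagram, then $\W(g)=\W(\cO)$ for some admissible $\cO$.
\end{proposition}

\begin{proof}
We use induction on the number of rows, the empty diagram being trivial. After deleting empty columns, the lowest nonempty row is $R=12\cdots k$ for some $k$, by the southwest condition. Write $g=g_0R$, and choose an admissible $\cO_0$ with $\W(g_0)=\W(\cO_0)$.

Call $(N,\xi)\in\nil\times V_k$ \emph{good} if $N^{k-1}\xi\neq0$ and the operator induced on $V/C$ lies in $\cO_0$, where $C=\langle\xi,N\xi,\ldots,N^{k-1}\xi\rangle$. The first condition forces $N^j\xi\in V_{k-j}\setminus V_{k-j-1}$ for $0\leq j<k$, so the image flag in $V/C$ has the right dimensions. Locally, $C$ has a fixed complement spanned by cells and adapted to the flag, and the matrix of the induced operator is regular in $(N,\xi)$. So the good pairs form an open set, and its projection $\cO\subseteq\nil$ is admissible. The direct sum of an element of $\nil_{g_0}\cap\cO_0$ and a Jordan block on $R$ shows that $g\in\W(\cO)$. Hence $\W(g)\subseteq\W(\cO)$ by Lemma~\ref{lem:open}.

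Conversely, let $v\in\W(\cO)$. Some $N\in\nil_v$ has $N^{k-1}V_k\neq0$, so $12\cdots k$ is a subsequence of $v$. Therefore $v\sim xRy$, where all letters of $y$ exceed $k$, and $xRy\in\W(\cO)$. By irreducibility, there is a good pair $(N,\xi)$ with $N\in\nil_{xRy}$ such that, for each $j$, the cell of $R$ with letter $k-j$ occurs in $N^j\xi$. Then the cells of $xy$ give a basis of $V/C$ adapted to the flag, and modulo $C$ each cell of $R$ is a combination of cells of $x$ with letter at most $k$. It follows that the induced operator lies in $\nil_{xy}$, so $xy\preceq g_0$. Thus $xRy\preceq xyR\preceq g$, and $v\in\W(g)$ by Corollary~\ref{cor:knuth}.
\end{proof}

The next result is the purpose of this section. It does not assume that $\W(w)$ is closed under the Knuth relations.

\begin{theorem}\label{thm:strip}
Suppose that $d(w)=\ell(w)$ and that $w'$ is southwest. If $u(w)\,v$ is Knuth equivalent to a word in $\W(w)$, then $v\preceq w'$.
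\end{theorem}

\begin{proof}
Put $u=u(w)$. By Propositions~\ref{prop:sw} and~\ref{prop:peel}, we have $\W(w')=\W(\cO')$ with $\cO'$ admissible. Let $\mathcal{A}\subseteq\nil$ be the open set on which
\[ \dim(\ker N\cap V_t)\leq|u_{\leq t}|\qquad\text{for all }t, \]
and let $\mathcal{Z}$ be the closed subset of $\mathcal{A}$ on which equality holds for all $t$. Over $\mathcal{Z}$, the spaces $\ker N\cap V_t$ form vector bundles. So the $N\in\mathcal{Z}$ whose induced operator on $V/\ker N$ is not in $\cO'$ form a closed subset of $\mathcal{Z}$. Its complement $\cO$ in $\mathcal{A}$ is admissible.

Every $N\in\nil_w$ kills the leaders. By Dilworth's theorem, $w$ splits into $d(w)=|u|$ increasing subsequences, and the corresponding Jordan blocks give an element of $\nil_w$ whose kernel has dimension $|u|$. Hence, for generic $N\in\nil_w$, the kernel is the span of the leaders and the induced operator is generic in $\nil_{w'}$. This shows that $w\in\W(\cO)$.

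By Lemma~\ref{lem:open}, there exists $N\in\nil_{uv}\cap\cO$. It kills the cells of $u$, so it lies in $\mathcal{Z}$ and these cells span its kernel. The induced operator lies in $\nil_v\cap\cO'$, and so $v\preceq w'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schur expansions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now deduce the southwest condition from symmetry. In Section~\ref{sec:symmetry}, we show that symmetry passes to two shorter words. In Section~\ref{sec:slide}, we carry out the main count. In Section~\ref{sec:classification}, we prove the classification theorems and state what remains open.

\subsection{Consequences of symmetry}
\label{sec:symmetry}

For a composition $\alpha$, let $h_\alpha(w)$ be the number of words in $\W(w)$ that factor into increasing words of lengths $\alpha_1,\alpha_2,\ldots$. Define $e_\alpha(w)$ in the same way using decreasing words. The $h_\alpha(w)$ are the monomial coefficients of $\Kohnert_w$. The $e_\alpha(w)$ are those of its image under the involution $F_S\mapsto F_{S^c}$, which preserves symmetric functions. So $\Kohnert_w$ is symmetric if and only if $h_\alpha(w)$ is invariant under permuting the parts of $\alpha$, and likewise for $e_\alpha(w)$.

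\begin{lemma}\label{lem:prime}
If $\Kohnert_w$ is symmetric, then $\Kohnert_{w'}$ is symmetric and $d(w)=\ell(w)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leaders}, we have $e_\alpha(w')=e_{(\ell(w),\alpha)}(w)$, which gives the first claim. Let $s$ be a decreasing subsequence of $w$. By Lemma~\ref{lem:monotone}(iii), we may move the ideal generated by $s$ to the front, and then move $s$ to the end of that ideal. So some word in $\W(w)$ has $s$ as a factor. By symmetry, some word in $\W(w)$ has a decreasing prefix of length $|s|$, and hence $|s|\leq\ell(w)$.
\end{proof}

Let $E(w)$ be the increasing word of the distinct letters of $w$, and let $w^\flat$ be obtained from $w$ by deleting the last occurrence of each letter.

\begin{lemma}\label{lem:flat}
For any word $w$, we have $E(w)\,w^\flat\preceq w$. If $\Kohnert_w$ is symmetric, then $\Kohnert_{w^\flat}$ is symmetric and
\[ \{v\mid v\,E(w)\preceq w\}=\W(w^\flat)=\{v\mid E(w)\,v\preceq w\}. \]
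\end{lemma}

\begin{proof}
Write $w=cw_0$. By induction, $c\,E(w_0)\,w_0^\flat\preceq w$. If $c$ occurs in $w_0$, we apply \eqref{e:pass}, and otherwise we swap $c$ into its place in $E(w_0)$. This proves the first claim, and so the middle set is contained in the right one. The left set is contained in the middle one by Lemma~\ref{lem:monotone}(i). With $k=|E(w)|$, the outer sets have sizes $h_{(1,\ldots,1,k)}(w)$ and $h_{(k,1,\ldots,1)}(w)$, so symmetry forces equality. Finally, $h_\alpha(w^\flat)=h_{(k,\alpha)}(w)$.
\end{proof}

\begin{corollary}\label{cor:ballot}
If $\Kohnert_w$ is symmetric and $b<z$ are letters of $w$, then the number of $z$'s after the first $b$ is at most the number of $b$'s.
\end{corollary}

\begin{proof}
Let $\mu_c$ be the multiplicity of $c$ in $w$. Iterating Lemma~\ref{lem:flat} gives $\cdots E_2E_1\preceq w$, where $E_j$ is the increasing word of the letters $c$ with $\mu_c\geq j$. Restrict both words to the letters $b$ and $z$. The former then begins with at least $\mu_z-\mu_b$ copies of $z$. Since moves create no leaders, so does the latter.
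\end{proof}

\subsection{Sliding a decreasing factor}
\label{sec:slide}

Throughout this section, $w$ is a word with $d(w)=\ell(w)=\ell$, and $u=u(w)$. Let $\mu_b$ and $\nu_b$ be the multiplicities of $b$ in $w$ and in $u$. Since $u_{>t}$ precedes every letter that is at most $t$, we have
\begin{equation}\label{e:dt}
d(w_{\leq t})=|u_{\leq t}|\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:suffix}
If $v\preceq w$ and $J$ is an ideal of $v$ with $d(v_J)=\ell$, then $v_{J^c}$ is a suffix of a word in $\W(w')$.
\end{lemma}

\begin{proof}
The set of such suffixes is closed under moves. By Lemma~\ref{lem:monotone}(iii), it is also closed under deleting an ideal. So we may assume that $J$ is generated by a decreasing subsequence $s$ of length $\ell$. We use induction on the number of moves.

Suppose $v=w$. A leader outside $J$ has no smaller cell before it and no larger cell of $s$ after it, so it could be added to $s$. Hence $J$ contains all the leaders, and $w_{J^c}$ arises from $w'$ by deleting an ideal.

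Now let $v$ arise from $v_0\preceq w$ by one move. It suffices to show that $J$ is an ideal of $v_0$, that $v_J\preceq(v_0)_J$, and that $v_{J^c}\preceq(v_0)_{J^c}$. This is clear for a swap. For a jump $aaR\to aRa$, let $\alpha$ be the second $a$. If $\alpha\in J$, the three claims are again clear, since $J$ meets $R$ only if it contains the first $a$. If $\alpha\notin J$, then no larger cell of $s$ follows $\alpha$ in $v$. As $\alpha$ cannot be added to $s$, a smaller cell of $s$ precedes it, and therefore precedes $aR$. Since $s$ is decreasing, no cell of $aR$ can then lie in $J$, and the three claims follow.
\end{proof}

We single out the one kind of skip that our count does not exclude.

\begin{definition}
A skip $\zeta$ over $b$, with letter $z$, is \emph{crowded} if more than $\nu_b$ copies of $z$ lie after the first $b$ and weakly before $\zeta$, and one of these lies between the last leader $b$ and the first letter smaller than $b$.
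\end{definition}

For example, the second $4$ in $2414123$ is a crowded skip over $2$.

\begin{proposition}\label{prop:count}
Suppose that $\Kohnert_w$ is symmetric and that $w'$ is southwest. If $w$ has a skip, then it has a crowded skip.
\end{proposition}

\begin{proof}
Suppose that $w$ has a skip but no crowded skip. Let $i$ be the least length of a prefix of a word in $\W(w')$ that contains a skip of $w$. Call $(x,s,y)$ a \emph{triple} if $xsy\preceq w$, $|x|=i$, and $s$ is decreasing of length $\ell$. By symmetry and Lemma~\ref{lem:leaders}, there are exactly $|\W(w')|$ triples. We will show that there are fewer.

Fix a triple. Let $I$ be the set of cells of $xs$, and let $I_c$ be the number of $c$'s in $I$. By Lemma~\ref{lem:suffix}, $I$ consists of the leaders of $w$ together with the cells of a word $\psi$ of length $i$ with $\psi y\preceq w'$.

\smallskip\noindent
\emph{Step 1: if $I$ contains a skip $\zeta$ with letter $z$, then every nonleader in $I$ is at most $z$ and lies weakly before $\zeta$ in $w$.} Let $J$ be the set of cells of $w'$ with these two properties. It is both a truncation and an ideal of $w'$. By Lemma~\ref{lem:monotone}, we have $\psi_J\,y_J\,w'_{J^c}\preceq w'$. The prefix $\psi_J$ contains $\zeta$, so $\psi_J=\psi$ by the minimality of $i$. In particular, $I$ contains at most one skip.

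\smallskip\noindent
\emph{Step 2: for each letter $b$ of $u$, we have}
\begin{equation}\label{e:regular}
I_b+|s_{<b}|\geq|u_{\leq b}|.
\end{equation}
Let $J$ consist of all the $b$'s and the cells of $I$ larger than $b$. In $(xsy)_J$, the word $s_{\geq b}$ is followed by $\mu_b-I_b$ copies of $b$. Since $|s|=|u|$, Lemma~\ref{lem:monotone} reduces \eqref{e:regular} to showing that every decreasing subsequence $\sigma$ of $w_J$ has length at most $|u_{>b}|+\mu_b$.

Let $\sigma_1$ be the part of $\sigma$ before the first letter of $w$ smaller than $b$. Then $\sigma_1u_{<b}$ is a decreasing subsequence of $w$, so $|\sigma_1|\leq|u_{\geq b}|$. If $\sigma$ has no skip over $b$, then the rest of $\sigma$ lies in $w'$, weakly after the first $b$ of $w'$. It has length at most $\mu_b-\nu_b$ by Lemma~\ref{lem:rows}(iv), which gives the bound.

Suppose instead that $\sigma$ contains a skip $\zeta$ over $b$, with letter $z$. By Step 1, the cells of $\sigma$ after $\zeta$ are nonleader $b$'s, and the cells before $\zeta$ all lie in $\sigma_1$. So if the bound fails, then $|\sigma_1|=|u_{\geq b}|$. At most $|u_{>b}|$ cells of $\sigma_1$ precede the first $b$, because these may be followed by $u_{\leq b}$. Hence at least $\nu_b$ cells of $\sigma_1$ follow the first $b$. They are nonleaders in $I$ and are at least $z$, so they equal $z$ by Step 1. The last of them follows the last leader $b$, since otherwise that leader could be added to the subsequence $\sigma_1u_{<b}$ of length $\ell$. Thus $\zeta$ is crowded, contrary to assumption.

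\smallskip\noindent
\emph{Step 3: $I$ contains no skip.} Suppose that $\zeta\in I$ is a skip over $b$, with letter $z$. By Step 1, $I$ has no nonleader $b$, so \eqref{e:regular} gives $|s_{<b}|\geq|u_{<b}|$. Let $J$ consist of the cells of $I$ that equal $z$ or are smaller than $b$. In $xs$, all the $z$'s precede $s_{<b}$. So, by Lemma~\ref{lem:monotone}, $w_J$ has a decreasing subsequence of length $I_z+|u_{<b}|$. By \eqref{e:dt}, it must use every $z$ in $I$, including $\zeta$, followed by $|u_{<b}|$ cells smaller than $b$. These cells are leaders by Step 1. This is impossible, since a leader smaller than $b$ precedes $\zeta$.

\smallskip\noindent
\emph{Step 4: sliding $s$ to the front.} Let $c$ be the last letter of $x$. Since $d(xs)=\ell$, some letter of $s$ exceeds $c$. Let $c^+$ be the last such letter, and let $\tilde s$ be $s$ with that letter replaced by $c$. The Knuth relations give $c\,s\sim\tilde s\,c^+$. This step is reversible, since $c$ is the first letter of $\tilde s$ smaller than $c^+$. Repeating it $i$ times gives $xs\sim\kappa\,\phi$, with $\kappa$ decreasing of length $\ell$, and $(\kappa,\phi)$ determines $(x,s)$.

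We claim that $\kappa=u$. All the $b$'s of $xs$ precede $s_{<b}$, so \eqref{e:regular} and \eqref{e:dt} give $d((xs)_{\leq t})=|u_{\leq t}|$ for all $t$. On the other hand, $d(\kappa\phi)=\ell$ implies $d((\kappa\phi)_{\leq t})=|\kappa_{\leq t}|$. These numbers are Knuth invariant, which proves the claim.

Thus $u\,\phi y\sim xsy$, and Theorem~\ref{thm:strip} gives $\phi y\preceq w'$. So $(x,s,y)\mapsto\phi y$ is an injection from the triples into $\W(w')$. By Step 3, the prefix $\phi$ never contains a skip. By the choice of $i$, some word in $\W(w')$ has a skip among its first $i$ letters. The injection is therefore not surjective, a contradiction.
\end{proof}

\subsection{Schur positive Kohnert quasisymmetric functions}
\label{sec:classification}

Recall that $D_{\geq r}$ is the part of $D$ weakly above row $r$.

\begin{theorem}\label{thm:main}
For any diagram $D$, the following are equivalent:
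\begin{enumerate}[label=(\roman*)]
\item $w(D)$ is a southwest word;
\item $D$ is stably equivalent to a southwest diagram;
\item $\W(w(D))$ is a union of Knuth classes;
\item $\Kohnert_{D_{\geq r}}$ is Schur positive for every $r$;
\item $\Kohnert_{D_{\geq r}}$ is symmetric for every $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sw} shows that (i) implies (ii), and Corollary~\ref{cor:knuth} shows that (ii) implies (iii). If $w=pq$, then $\W(p)=\{v\mid vq\preceq w\}$ by Lemma~\ref{lem:monotone}(i). So (iii) passes to prefixes of $w(D)$ and implies (iv), which implies (v).

To see that (v) implies (i), we prove the following by induction on length. If $w=R_1\cdots R_k$ with each $R_j$ increasing and each $\Kohnert_{R_1\cdots R_j}$ symmetric, then $w$ is southwest. Deleting leaders commutes with taking prefixes, so $w'$ satisfies the same hypothesis by Lemma~\ref{lem:prime}, and is therefore southwest. The same lemma gives $d(w)=\ell(w)$. If $w$ has a skip, then by Proposition~\ref{prop:count} it has a crowded skip $\zeta$ over some $b$, say with letter $z$ and lying in $R_j$. No $b$ follows $\zeta$ in $R_j$. So $R_1\cdots R_j$ has exactly $\nu_b$ copies of $b$, and more than $\nu_b$ copies of $z$ after the first of them. This contradicts Corollary~\ref{cor:ballot}.
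\end{proof}

For example, the diagram on the left of Figure~\ref{fig:equiv} satisfies these conditions although it is not southwest.

The top portions of $D$ were used only to exclude crowded skips. Usually, Lemma~\ref{lem:flat} excludes them using $\Kohnert_D$ alone.

\begin{definition}
An \emph{obstruction} in a word is a subsequence $b\,z\,a\,z\,b\,c$ with $a<b<c<z$ in which the two $b$'s are consecutive occurrences of $b$.
\end{definition}

\begin{theorem}\label{thm:single}
If $w(D)$ has no obstruction, then $\Kohnert_D$ is symmetric if and only if it is Schur positive, if and only if $D$ is stably equivalent to a southwest diagram.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that a word $w$ with no obstruction and with $\Kohnert_w$ symmetric is southwest. The words $w'$ and $w^\flat$ are obtained by deleting initial or final occurrences of letters, so they have no obstruction. By Lemmas~\ref{lem:prime} and~\ref{lem:flat} and induction, both are southwest, and $d(w)=\ell(w)$.

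Suppose that $w$ has a skip. By Proposition~\ref{prop:count}, it has a crowded skip $\zeta$ over some $b$, with letter $z$. By Corollary~\ref{cor:ballot}, there is a nonleader $b$. Let $\beta$ be the first one, which comes after $\zeta$. Between the last leader $b$ and $\beta$ we then have a subsequence $z\,a\,z$ with $a<b$. We will find a letter $c$ after $\beta$ with $b<c<z$, which completes an obstruction.

First, $\zeta$ is the last $z$ in $w$. Otherwise $w^\flat$ would contain, after its first $b$, the decreasing subsequence $z^{\nu_b+1}b^{\mu_b-\nu_b-1}$ of length $\mu_b$. As $w^\flat$ has only $\mu_b-1$ copies of $b$, this contradicts Lemma~\ref{lem:rows}(iv).

Next, some letter $c>b$ has its first occurrence after $\beta$. Suppose not, and write $w=pq$ with $q$ starting at $\beta$. Then $p\,q_{<b}$ contains every letter of $w$, so Lemma~\ref{lem:flat} gives
\[ w\ \succeq\ p\,q_{<b}\,q_{\geq b}\ \succeq\ E(w)\,v,\qquad\text{where } v=(p\,q_{<b})^\flat\,q_{\geq b}. \]
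By the same lemma, $v\preceq w^\flat$. Let $j$ be the number of $z$'s before the first $b$ of $w$, and restrict $v$ and $w^\flat$ to the letters $b$ and $z$. In $v$, at least $j+\nu_b$ copies of $z$ are followed by $\mu_b-\nu_b$ copies of $b$, which gives a decreasing subsequence of length $j+\mu_b$. By Lemma~\ref{lem:rows}(iv), a decreasing subsequence of the restriction of $w^\flat$ has length at most $j+\mu_b-1$. This contradicts Lemma~\ref{lem:monotone}.

Finally, $c<z$. Clearly $c\neq z$. If $c>z$, then by Lemma~\ref{lem:rows}(iii) the row of $c$ in $w'$ contains both $b$ and $z$. So a nonleader $b$ precedes some $z$, and hence precedes $\zeta$. This is impossible for a skip.
\end{proof}

A diagram is \emph{column-convex} if each column occupies consecutive rows. It is \emph{northeast} \cite{BCH26} if, whenever $c<c'$ and a row containing $c$ lies above a row containing $c'$, the upper row also contains $c'$. Northeast diagrams include the lock diagrams of \cite{AS22}.

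\begin{corollary}
Let $D$ be column-convex, or northeast, or have at most three nonempty columns. Then $\Kohnert_D$ is symmetric if and only if it is Schur positive, if and only if $w(D)$ is a southwest word.
\end{corollary}

\begin{proof}
An obstruction uses four columns. In the other two cases, no letter $a<b$ precedes a letter $z>b$ between consecutive occurrences of $b$. For a column-convex diagram, this holds because the two $b$'s lie in adjacent rows. For a northeast diagram, such an $a$ would lie in a row above the second $b$, and that row would contain another $b$ after $a$. Now apply Theorems~\ref{thm:main} and~\ref{thm:single}.
\end{proof}

We expect that Theorem~\ref{thm:single} holds without its hypothesis.

\begin{conjecture}
If $\Kohnert_D$ is symmetric, then $D$ is stably equivalent to a southwest diagram.
\end{conjecture}

We have not proved this. The difficulty is visible in $w=2414123$. Here $i=2$, and $(21,441,23)$ is a triple whose first two parts contain the crowded skip, so the injection of Proposition~\ref{prop:count} does not account for it. In a longer word, such extra triples at one skip might offset the words missed at another. Theorem~\ref{thm:single} shows that this could happen only for a word containing an obstruction.

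\end{document}
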